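\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}

\title{\bf The Capacity of DNA Storage via Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A DNA storage system keeps its data on an unordered collection of short molecules and retrieves it by random sampling. Heckel, Shomorony, Ramchandran, and Tse determined the capacity of such a system when the reads are free of errors. We give a short, self-contained proof of their theorem. It rests on one observation: when the $M$ molecules of a codeword are sorted, their leading $\log M$ bits together carry at most $2M$ bits, so every code is nearly index-based. The converse then follows from the pigeonhole principle, and achievability from one union bound.
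\end{abstract}

\section{Introduction}

DNA can hold data very densely and for a very long time, but it can be written and read only in short pieces. A file must therefore be spread over many molecules. These are mixed in one pool, and a sequencer returns a random sample of them.

Heckel, Shomorony, Ramchandran, and Tse \cite{HSRT17} modeled this process by storing $M$ binary strings of length $L=\beta\log M$ and drawing $N=cM$ of them with replacement. They showed that the storage capacity is
\[
(1-e^{-c})(1-1/\beta)
\]
for $\beta>1$, and zero otherwise. This is the rate approached by spending $\log M$ bits of each molecule on an index and treating unsampled molecules as erasures. The main difficulty is to rule out better schemes, which may use no indices and may store a string many times.

{\bf Contributions: }
We give a simpler proof of this theorem. For the converse, we sort each codeword and fix the positions that the sequencer draws. The channel becomes deterministic, and its outputs can be counted by inspection. No entropy, sufficient statistic, or estimate of a binomial coefficient is used. Repeated molecules, repeated reads, and the case $\beta\le1$ need no separate treatment, and the same count shows that the error probability tends to one above capacity. We also prove achievability in full, including at a rate exactly equal to capacity. The only outside result we use is Chebyshev's inequality.

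{\bf Related literature: }
The converse in \cite{HSRT17} attaches random tags to the molecules, reduces the tagged output to a frequency vector by a sufficiency argument, and combines Fano's inequality with a count of such vectors and an analysis of coupon-collector waiting times. The later accounts \cite{SH21,SH22} keep the tags, the frequency vector, and Fano's inequality.

The closest earlier work is by Ling and Scarlett \cite{LS24}, who determine error exponents of concatenated codes for DNA storage. Their converse already proceeds by counting, and bounds the number of messages that can be decoded from few distinct molecules. The decoder we use, which looks for a codeword containing all reads, also appears there. Our simplification lies in what is counted: sorting and fixing the draws removes multiplicities from the problem (Section~\ref{sec:motivation}).

The individual ingredients are known. Splitting a sorted list into high and low bits is the Elias--Fano representation \cite{Eli74,Fan71}. Liu and Raviv \cite{LR26} sort fragments by their prefixes as one step of a converse for the noisy shuffling channel, in which every fragment is read exactly once. Uniformly random subsets are the optimal input for the coupon collector channel of Sokolovskii et al.\ \cite{SAC24}, which does not allow repeated molecules.

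{\bf Outline: }
Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:capacity} states and proves the theorem. Section~\ref{sec:index} deduces that indexing is optimal, and Section~\ref{sec:remarks} discusses the scope of the argument.

\section{Problem Setting}
\label{sec:problem}

We use the model of \cite{HSRT17}. Fix $c,\beta>0$, let $L=\lceil\beta\log M\rceil$ and $N=\lceil cM\rceil$, and let $M\to\infty$. Logarithms are to base $2$. A \emph{molecule} is a binary string of length $L$, which we identify with an integer in $\{0,\dots,2^L-1\}$. A \emph{code} $\C$ is a set of multi-sets of $M$ molecules, one for each message, together with a decoder.

The message is uniformly distributed. If its codeword is $\{x_1,\dots,x_M\}$, the decoder receives the multi-set of \emph{reads} $\{x_{I_1},\dots,x_{I_N}\}$. Here the \emph{draws} $I_1,\dots,I_N$ are uniform on $\{1,\dots,M\}$ and independent of each other and of the message. The distribution of the reads does not depend on the order in which the codeword is listed.

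Let $P_e$ be the probability that the decoder returns a wrong message. A storage rate $R_s\ge0$ is \emph{achievable} if there are codes with $|\C|=\lceil 2^{MLR_s}\rceil$ and $P_e\to0$. We write
\[
\rho=1-e^{-c},\qquad \gamma=\max\{1-1/\beta,\,0\},\qquad D=|\{I_1,\dots,I_N\}|.
\]
Thus $D$ counts the positions that are drawn, and does not depend on the code.

\section{Storage Capacity}
\label{sec:capacity}

\begin{theorem}[\cite{HSRT17}]
\label{thm:main}
The storage rate $R_s$ is achievable if and only if $R_s\le\rho\gamma$. For $\beta>1$ this condition reads
\[
R_s\le(1-e^{-c})(1-1/\beta),
\]
and for $\beta\le1$ it excludes every positive rate.
\end{theorem}

Both directions use the following standard fact, whose short proof is in the appendix.

\begin{lemma}
\label{lem:conc}
$\Pr\left(|D-\rho M|>M^{2/3}\right)\to0$ as $M\to\infty$.
\end{lemma}

We begin with achievability. Rate $0$ needs only one codeword, so let $\beta>1$ and $R_s\le\rho\gamma$, and take $M$ large enough that $2^L\ge2M$. Put $J=\lceil2^{MLR_s}\rceil$ and $k=\lfloor\rho M-M^{2/3}\rfloor$. Choose $2J$ codewords independently, each a uniformly random set of $M$ distinct molecules. The decoder returns the message whose codeword contains all reads, and fails if there is more than one.

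If $D\ge k$, the reads include $k$ distinct molecules. Each other codeword is independent of the reads, so it contains these $k$ molecules with probability
\[
p=\prod_{i=0}^{k-1}\frac{M-i}{2^L-i}\le\left(\frac{M}{2^L}\right)^{k}e^{-k(k-1)/(4M)}.
\]
The inequality holds because $\frac{1-i/M}{1-i/2^L}\le\frac{1-2u}{1-u}\le1-u\le e^{-u}$ for $u=\frac{i}{2M}$. By the union bound, the error probability averaged over the choice of codewords is at most
\begin{equation}
\label{eq:ach}
\Pr(D<k)+2Jp.
\end{equation}
The first term vanishes by Lemma~\ref{lem:conc}. Since $\gamma L\le L-\log M$, we have $J\le2(2^L/M)^{\rho M}$, and hence
\[
2Jp\le4\left(2^L/M\right)^{\rho M-k}e^{-k(k-1)/(4M)}=2^{O(M^{2/3}\log M)-\Omega(M)}\to0.
\]
Fix a choice of codewords that does at least as well as the average, and keep the $J$ codewords with the smallest error probabilities. Each of them has error probability at most twice \eqref{eq:ach}. For large $M$ they are also distinct, since a repeated codeword is never decoded. Thus $R_s$ is achievable.

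\subsection{Motivation for Converse}
\label{sec:motivation}

A decoder cannot be correct on more messages than there are outputs. One could count all outputs with few distinct strings, but this means choosing the strings, choosing their multiplicities, and estimating the resulting binomial coefficients. It is easier to fix the draws, after which the output depends only on the $D$ molecules drawn.

At first sight this gives away too much. The $D$ molecules appear to have $2^{LD}$ possible values, which yields only $R_s\le\rho$. This is the bound obtained in \cite{HSRT17} from a genie that reveals the draws, and its weakness is the reason a more elaborate genie is introduced there.

However, a codeword is a multi-set, so we may list it in any order we like. If we list it in increasing order, the $(\log M)$-bit prefixes form a non-decreasing sequence, and such a sequence can be described with $2M$ bits. This is negligible compared with $ML$. Each molecule drawn then contributes only its last $L-\log M$ bits, just as in an index-based code.

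\subsection{Converse}

Let $\C$ be any code, and let $q=\lceil2^L/M\rceil$. List each codeword in non-decreasing order, and divide its molecules by $q$ with remainder:
\[
x_i=qa_i+b_i,\qquad 0\le a_1\le\dots\le a_M<M,\qquad 0\le b_i<q.
\]
The numbers $a_i+i$ are strictly increasing, so the sequence $(a_1,\dots,a_M)$ is determined by the subset $\{a_1+1,\dots,a_M+M\}$ of $\{1,\dots,2M\}$. It therefore takes at most $4^M$ values.

Now fix the draws. The reads are determined by $(a_1,\dots,a_M)$ and the remainders $b_i$ at the $D$ positions drawn. As the message varies, the reads thus take at most $4^Mq^D$ values, and so at most $4^Mq^D$ messages are decoded correctly. Since the message is uniform and independent of the draws, for every $k$ we obtain
\begin{equation}
\label{eq:conv}
1-P_e\le\Pr(D>k)+\frac{4^Mq^k}{|\C|}.
\end{equation}

Take $k=\rho M+M^{2/3}$, so that the first term vanishes by Lemma~\ref{lem:conc}. For every $\beta>0$ we have $\log q=\max\{L-\log M,0\}+O(1)=\gamma L+O(1)$. Hence, for codes of rate $R_s$, the second term is
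\[
2^{ML(\rho\gamma-R_s+o(1))}.
\]
If $R_s>\rho\gamma$, it vanishes too, and $P_e\to1$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Index-Based Codes}
\label{sec:index}

Call a code \emph{index-based} if, in every codeword, the $i$-th molecule begins with the $\lceil\log M\rceil$-bit representation of $i-1$. The same union bound recovers the conclusion of \cite{HSRT17} that such codes have the full capacity.

\begin{cor}
If $\beta>1$, every rate $R_s<\rho\gamma$ is achievable with index-based codes.
\end{cor}

\begin{proof}
Repeat the achievability argument with index-based codewords whose remaining bits are independent and uniform. Then \eqref{eq:ach} holds with $p=2^{-k(L-\lceil\log M\rceil)}$, and $2Jp=2^{ML(R_s-\rho\gamma+o(1))}\to0$.
\end{proof}

\section{Concluding Remarks}
\label{sec:remarks}

The bounds \eqref{eq:ach} and \eqref{eq:conv} involve the sampling process only through $D$. They hold for any draws that are independent of the message and treat the $M$ positions symmetrically, however many reads are taken. If $D/M$ converges in probability to some $\rho\in(0,1]$, then choosing $k$ near $(\rho\pm\delta)M$ and letting $\delta\to0$ shows that the supremum of the achievable rates is $\rho\gamma$. This includes the noise-free capacity theorem of \cite{SH21}. For a general alphabet $\Sigma$, one replaces $2^L$ by $|\Sigma|^L$ and takes logarithms to base $|\Sigma|$.

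{\bf Model limitations: }
We have assumed error-free reads, as in \cite{HSRT17}, and our random codes do not come with an efficient decoder. With noisy reads, fixing the draws no longer makes the channel deterministic, and further ideas are needed \cite{WM22,LR26}.

{\bf Future work: }
It would be interesting to know whether sorting the codeword before sampling also shortens the converses for channels that combine noise with repeated reads.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:conc}}

Let $Z_i$ be the indicator that position $i$ is never drawn, so that $D=M-\sum_iZ_i$. Then $\E[Z_i]=(1-1/M)^N=e^{-c}+O(1/M)$, and for $i\ne j$,
\[
\E[Z_iZ_j]=(1-2/M)^N\le(1-1/M)^{2N}=\E[Z_i]\,\E[Z_j].
\]
Hence $\E[D]=\rho M+O(1)$ and $\mathrm{Var}[D]\le\sum_i\mathrm{Var}[Z_i]\le M$. By Chebyshev's inequality, the probability in the lemma is $O(M^{-1/3})$. \qed

\end{document}
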